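\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bd}{\partial}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tame automorphisms of free solvable groups]{Tame automorphism groups of free solvable groups are not finitely presented}
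\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a free solvable group is tame if it is induced by an automorphism of the free group. The tame automorphisms form a finitely generated group. We show that this group is not finitely presented when the rank is at least $4$ and the derived length is at least $3$. Adding non-tame generators does not help: there are four tame automorphisms that lie in no subgroup of type $\FP_2$ of the full automorphism group. The same holds for every free polynilpotent group of rank at least $4$ that is not abelian-by-nilpotent. The proof assigns to each relation among automorphisms a trace of its Fox Jacobian, graded by the first homology of the free group. Consequences of finitely many relations have traces in degrees of bounded divisibility, and we exhibit relations for which the divisibility is unbounded.
\end{abstract}

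\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be the free group on $x_1,\dots,x_n$. We write $[g,h]=ghg^{-1}h^{-1}$, and $\gamma_j(G)$ for the lower central series of a group $G$, with $\gamma_1(G)=G$. The derived series of $F$ is $F^{(1)}=F'$, $F^{(d+1)}=[F^{(d)},F^{(d)}]$, and $F/F^{(d)}$ is the \emph{free solvable group} of rank $n$ and derived length $d$. More generally, given integers $c_1,\dots,c_r\ge2$, the quotient of $F$ by
\[
\gamma_{c_r}(\cdots\gamma_{c_2}(\gamma_{c_1}(F))\cdots)
\]
is the \emph{free polynilpotent group} of type $(c_1,\dots,c_r)$. Each of these subgroups $V$ is fully invariant, so there is a homomorphism
\[
\Aut(F)\longrightarrow\Aut(F/V).
\]

\begin{definition}
The image of this homomorphism is the \emph{tame automorphism group} of $F/V$, denoted $T(F/V)$.
\end{definition}

Since $\Aut(F)$ is finitely presented, $T(F/V)$ is finitely generated. It is finitely presented exactly when the kernel of the map above is the normal closure of a finite set. This is the case when $F/V$ is nilpotent, because $T(F/V)$ is then an extension of $\GL_n(\Z)$ by a finitely generated nilpotent group.

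For free metabelian groups, Bachmuth and Mochizuki proved that $\Aut(F/F'')$ is not finitely generated when $n=3$ \cite{BM1}, and that it equals $T(F/F'')$ when $n\ge4$ \cite{BM2}. Problem (M2) in the list of Baumslag, Myasnikov and Shpilrain \cite{BMS} asks whether this group is finitely presented for $n\ge4$. In derived length $d\ge3$ and rank $n\ge3$ there are non-tame automorphisms \cite{GL,Sh}, and the description of $\Aut(F/F^{(d)})$ is a problem of Mal'cev \cite[(S1)]{BMS}. The question in (M2) then has a counterpart for each $d$: is $T(F/F^{(d)})$ finitely presented, and if not, does it lie in a finitely presented group of automorphisms?

The closest earlier results are of three kinds. In rank $3$, Krsti\'c and McCool \cite{KM} showed that the group of automorphisms of $F$ acting trivially on $F/F'$ is not finitely presented. Bryant and Papistas \cite{BP} found relatively free nilpotent-by-abelian groups whose automorphism groups are not finitely generated, which gives no information about the tame subgroup. Finally, the kernel of the action on $F/F''$ is not finitely generated. This is due to Church and Farb \cite{CF} for mapping class groups and to Satoh \cite{Sa} for $\Aut(F)$, and McNeill \cite{Mc} proved the same for the action of mapping class groups on $F/\gamma_c(F')$. These last results do not rule out finite \emph{normal} generation, since the conjugates of one element can already span an abelian quotient of infinite rank.

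\subsection{Summary of results}

We answer both parts of the question in the negative for all $d\ge3$ and $n\ge4$. Recall that a finitely presented group is of type $\FP_2$.

\medskip
\noindent{\bf Corollary~\ref{C:solvable}.}
\emph{Let $n\ge4$ and $d\ge3$. No subgroup of $\Aut(F/F^{(d)})$ containing $T(F/F^{(d)})$ is of type $\FP_2$. In particular $T(F/F^{(d)})$ is not finitely presented, and the kernel of $\Aut(F)\to\Aut(F/F^{(d)})$ is not the normal closure of a finite set.}
\medskip

This follows from a more general statement.

\medskip
\noindent{\bf Theorem~\ref{T:main}.}
\emph{Let $n\ge4$, and let $M$ be a fully invariant subgroup of $F$ with $1\ne M\le F'$ and $F/M$ left-orderable. Let $V=\gamma_c(M)$ with $c\ge3$, or $V=[\gamma_e(M),\gamma_e(M)]$ with $e\ge2$. Then there are four tame automorphisms of $F/V$ such that no subgroup of $\Aut(F/V)$ containing them is of type $\FP_2$.}
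\medskip

The theorem covers every free polynilpotent group of rank at least $4$ that is not abelian-by-nilpotent (Corollary~\ref{C:poly}). It does not cover $d=2$, so (M2) itself is not settled here, and we do not address finite generation of $\Aut(F/F^{(d)})$.

Our invariant is the trace of a Fox Jacobian. Such traces were used to detect non-tame automorphisms by Bryant, Gupta, Levin and Mochizuki \cite{BGLM} and by Shpilrain \cite{Sh}, and in the mapping class group by Morita \cite{Mo}. We apply them to relations among automorphisms, and we divide only by commutators in which one factor lies in a prescribed ideal. Traces on ideals of this kind appear in Quillen's description of cyclic homology \cite{Q}, although no cyclic homology is needed below. When $V=\gamma_c(M)$, our invariant is the trace of a higher-order Johnson homomorphism of the kind studied in \cite{CF,Mc}.

\subsection{Outline}

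Section~\ref{S:fox} fixes notation and sets up Fox calculus in a truncated group ring. Section~\ref{S:trace} defines the trace homomorphism and shows that, for a group of type $\FP_2$, the traces of all relations have bounded divisibility. Section~\ref{S:tools} gives a criterion for a trace to be nonzero. In Section~\ref{S:main} we write down the relations, compute their traces and deduce the results above.

\section{Fox calculus in a truncated group ring}\label{S:fox}

From now on $n\ge4$, $H=F/F'$, and $M$ is a fully invariant subgroup with $1\ne M\le F'$ such that $Q=F/M$ is left-orderable. We treat two cases together, and attach to each three positive integers $s$, $t$ and $m=s+t$.
\begin{itemize}
\item[(A)] $V=\gamma_c(M)$ with $c\ge3$. Here $s=c-2$, $t=1$ and $m=c-1$.
\item[(B)] $V=[N,N]$, where $N=\gamma_e(M)$ and $e\ge2$. Here $s=t=e$ and $m=2e$.
\end{itemize}
In both cases $V\le\gamma_3(M)$. Let $\fm$ be the kernel of $\Z F\to\Z Q$, and in case (B) let $\fn$ be the kernel of $\Z F\to\Z[F/N]$.

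The Fox derivatives $\bd_i\colon\Z F\to\Z F$ are the additive maps with $\bd_i(x_j)=\delta_{ij}$ and $\bd_i(yy')=\bd_i(y)\varepsilon(y')+y\,\bd_i(y')$, where $\varepsilon$ is the augmentation. For $g\in F$ and an endomorphism $\alpha$ of $F$ they satisfy \cite{Fox}
\begin{equation}\label{E:fox}
g-1=\sum_i\bd_i(g)(x_i-1),\qquad \bd_j(\alpha(g))=\sum_i\alpha(\bd_ig)\,\bd_j(\alpha(x_i)).
\end{equation}

\begin{lemma}\label{L:basic}
Let $j,l\ge1$.
\begin{enumerate}
\item If $\mu\in\gamma_j(M)$ then $\mu-1\in\fm^j$. Also $\bd_i(\fm^j)\subset\fm^{j-1}$.
\item Let $\alpha$ be an endomorphism of $F$ inducing the identity on $F/\gamma_{l+1}(M)$. Then $\alpha(y)-y\in\fm^{j+l}$ for $y\in\fm^j$, and $\alpha(\mu)\equiv\mu$ modulo $\gamma_{j+l}(M)$ for $\mu\in\gamma_j(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) follows by induction from
\[
[\mu,\nu]-1=\big((\mu-1)(\nu-1)-(\nu-1)(\mu-1)\big)\mu^{-1}\nu^{-1}.
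\]
The second holds because $\bd_i(yy')=y\,\bd_i(y')$ whenever $\varepsilon(y')=0$.

For (2), the ideal $\fm^j$ is spanned by the products $(\mu_1-1)\cdots(\mu_j-1)g$ with $\mu_i\in M$ and $g\in F$, and $\alpha$ changes each factor by an element of $\fm^{l+1}$. The last claim is true for $j=1$. If it is true for $\mu\in\gamma_j(M)$ and $\nu\in M$, then $[\alpha(\mu),\alpha(\nu)]\equiv[\mu,\nu]$ modulo $\gamma_{j+l+1}(M)$, which gives the inductive step.
\end{proof}

Put
\[
W=\gamma_{m+2}(M),\qquad R=\Z F/\fm^{m+1}.
\]
We keep the names of elements and ideals of $\Z F$ for their images in $R$. Let $\fa\subset R$ be the ideal
\[
\fa=\fm^m\ \text{ in case (A)},\qquad \fa=\fn\,\fm^{e-1}\ \text{ in case (B)}.
\]

\begin{lemma}\label{L:ideal}
We have $\fa\subset\fm^{m-1}$ and $\fa^2=0$. For $v\in V$, the elements $v-1$ and $\bd_iv$ lie in $\fa$, and $v-1\in\fm^m$.
\end{lemma}

\begin{proof}
Case (A) is immediate from Lemma~\ref{L:basic}(1). In case (B) we have $\fn\subset\fm^e$, so $\fa\subset\fm^{2e-1}$, and $\fa^2=0$ because $4e-2\ge2e+1$. Lemma~\ref{L:basic}(1), applied to $N$, gives $v-1\in\fn^2\subset\fa\cap\fm^m$. Hence $\bd_iv\in\fn\,\bd_i(\fn)\subset\fn\,\fm^{e-1}$.
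\end{proof}

Every automorphism of $F/W$ is induced by an endomorphism of $F$. It therefore acts on $R$ and preserves $\fm$ and $\fa$. By Lemma~\ref{L:basic}(1) the Fox derivatives descend to maps $F/W\to R$. So each $\alpha\in\Aut(F/W)$ has a \emph{Jacobian}
\[
J(\alpha)=\big(\bd_j\alpha(x_i)\big)_{i,j}
\]
with entries in $R$, and \eqref{E:fox} gives
\begin{equation}\label{E:chain}
J(\alpha\beta)=\alpha(J(\beta))\,J(\alpha).
\end{equation}
In particular $J(\alpha)$ is invertible, with inverse $\alpha(J(\alpha^{-1}))$.

The next lemma gives Jacobians to non-tame automorphisms as well.

\begin{lemma}\label{L:lift}
An endomorphism $\alpha$ of $F$ that induces an automorphism of $F/V$ also induces an automorphism of $F/W$.
\end{lemma}

\begin{proof}
The inverse automorphism of $F/V$ is induced by some endomorphism $\alpha'$ of $F$. Both $\alpha$ and $\alpha'$ preserve $M$ and $M'$, and these subgroups contain $V$. So $\alpha$ is bijective on $F/M$ and on $M/M'$. Since $M$ is free, $\gamma_j(M)/\gamma_{j+1}(M)$ is naturally the degree $j$ part of the free Lie ring on $M/M'$ \cite[Chapter 5]{MKS}. Thus $\alpha$ is bijective on each of these quotients, and hence on $F/W$.
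\end{proof}

Finally, $\Z F$ is graded by $H$, a group element being homogeneous of degree its homology class. We call this the \emph{$H$-degree}. The ideals $\fm$ and $\fn$ are spanned by differences of homologous elements, because $M\le F'$. Hence $R=\bigoplus_{h\in H}R_h$ is a graded ring and $\fa$ is a graded ideal. An automorphism $\alpha$ of $F/W$ carries $R_h$ to $R_{\alpha(h)}$.

\section{Higher-Order Trace Homomorphisms}\label{S:trace}

\subsection{The trace of a relation}

Let
\[
\cK=\ker\big(\Aut(F/W)\to\Aut(F/VW)\big).
\]
An element $\chi\in\cK$ has the form $\chi(x_i)=v_ix_i$ with $v_i\in V$. By Lemma~\ref{L:ideal}, $J(\chi)\equiv1$ modulo $\fa$, and $\chi$ acts trivially on $R/\fa$. It also acts trivially on $\fa$, by Lemma~\ref{L:basic}(2) with $j=m-1$ and $l=2$.

\begin{definition}
Let $[R,\fa]$ be the additive span of the elements $ry-yr$ with $r\in R$ and $y\in\fa$, and put $\cT=\fa/[R,\fa]$. The \emph{trace homomorphism} is
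\[
\tau\colon\cK\to\cT,\qquad \tau(\chi)=\tr\big(J(\chi)-1\big).
\]
\end{definition}

The group $\cT=\bigoplus_{h\in H}\cT_h$ inherits the grading and the action of $\Aut(F/W)$.

\begin{theorem}\label{T:trace}
The map $\tau$ is a homomorphism. For each $\beta\in\Aut(F/W)$ there is a finite set $\Omega_\beta\subset H$ such that, for all $\chi\in\cK$,
\[
\tau(\beta\chi\beta^{-1})-\beta(\tau(\chi))\in\bigoplus_{h\in\Omega_\beta}\cT_h.
\]
\end{theorem}

\begin{proof}
Since $\cK$ acts trivially on $\fa$, equation \eqref{E:chain} gives $J(\chi\chi')=J(\chi')J(\chi)$ on $\cK$. Since $\fa^2=0$, the map $X\mapsto\tr(X-1)$ turns products of matrices congruent to $1$ modulo $\fa$ into sums. So $\tau$ is a homomorphism.

Let $C=J(\beta^{-1})$, so that $J(\beta)=\beta(C)^{-1}$. By \eqref{E:chain},
\[
J(\beta\chi\beta^{-1})=\beta\Big(\big(\chi(C)C^{-1}\big)\big(CJ(\chi)C^{-1}\big)\Big).
\]
Both inner factors are congruent to $1$ modulo $\fa$. The trace of $C(J(\chi)-1)C^{-1}$ agrees with that of $J(\chi)-1$ modulo $[R,\fa]$. Therefore
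\[
\tau(\beta\chi\beta^{-1})=\beta(\tau(\chi))+\beta\big(\tr(\chi(C)C^{-1}-1)\big).
\]
Now $\chi$ acts trivially on $H$, so the entries of $\chi(C)$ involve only those $H$-degrees that occur in $C$. The $H$-degrees occurring in the last term thus lie in a finite set that does not depend on $\chi$.
\end{proof}

\subsection{Bounded divisibility}

The \emph{divisibility} of $h\in H\cong\Z^n$ is the greatest common divisor of its coordinates, taken to be $0$ when $h=0$. It is invariant under $\Aut(H)$. Let $\cT_{\le D}$ be the sum of the $\cT_h$ over all $h$ of divisibility at most $D$. This subgroup is invariant under $\Aut(F/W)$.

\begin{proposition}\label{P:bounded}
Let $G\le\Aut(F/V)$ be of type $\FP_2$. Let $\alpha_1,\dots,\alpha_r$ be endomorphisms of $F$ that induce a generating set of $G$. Let $\Phi$ be the free group on $r$ letters, and let $\Lambda$ be the kernel of the resulting map $\Phi\to G$. Then the $\alpha_i$ define a homomorphism $\Phi\to\Aut(F/W)$ that sends $\Lambda$ into $\cK$, and $\tau(\Lambda)\subset\cT_{\le D}$ for some $D$.
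\end{proposition}

\begin{proof}
The homomorphism exists by Lemma~\ref{L:lift}. The two actions of $\Phi$ on $F/VW$, through $\Aut(F/W)$ and through $G$, agree on generators. So $\Lambda$ maps into $\cK$.

As $G$ is of type $\FP_2$, its relation module $\Lambda/[\Lambda,\Lambda]$ is finitely generated over $\Z G$ \cite[Chapter VIII]{Br}. Choose $\lambda_1,\dots,\lambda_l\in\Lambda$ that generate it. Choose $D$ so that each $\tau(\lambda_i)$ lies in $\cT_{\le D}$, and so that every element of $\Omega_\beta$ has divisibility at most $D$ for $\beta=\alpha_1^{\pm1},\dots,\alpha_r^{\pm1}$ in $\Aut(F/W)$. By Theorem~\ref{T:trace}, the elements of $\Lambda$ with trace in $\cT_{\le D}$ form a normal subgroup of $\Phi$. It contains $[\Lambda,\Lambda]$ and every $\lambda_i$, so it is all of $\Lambda$.
\end{proof}

\section{Algebraic Tools}\label{S:tools}

To use Proposition~\ref{P:bounded} we must be able to show that an element of $\cT$ is nonzero. We do this by passing to leading terms in a twisted tensor algebra.

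\subsection{Leading terms}

Let $P$ be the free $\Z Q$-module on $e_1,\dots,e_n$. We call the elements $q\cdot e_i$, for $q\in Q$, \emph{letters}. They form a $\Z$-basis of $P$ on which $Q$ acts freely. Let
\[
B=\bigoplus_{j\ge0}B_j,\qquad B_j=P^{\otimes j}\otimes\Z Q,
\]
be the skew group ring of $Q$ over the tensor algebra of $P$, so that $qp=(q\cdot p)q$ for $q\in Q$ and $p\in P$. The \emph{words} $p_1\cdots p_jq$, where the $p_i$ are letters and $q\in Q$, form a $\Z$-basis of $B_j$. We have $B_{i+j}=B_i\otimes_{\Z Q}B_j$. The $H$-degree of a word is the image of $q$ in $H$.

Write $\bar g$ for the image of $g\in F$ in $Q$. Define a ring homomorphism
\[
\Theta=\sum_j\Theta_j\colon\Z F\to\prod_{j\ge0}B_j,\qquad \Theta(x_i)=(1+e_i)\bar x_i.
\]
It preserves $H$-degrees. It sends $M$ into $1+\prod_{j\ge1}P^{\otimes j}$, so $\Theta_j$ vanishes on $\fm^{j+1}$. In particular $\Theta_0,\dots,\Theta_m$ are defined on $R$. For $\mu\in M$ we have
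\[
\ell(\mu):=\Theta_1(\mu)=\sum_i\overline{\bd_i\mu}\cdot e_i\in P.
\]
By a theorem of Magnus \cite{Ma}, $\ell$ induces an injection $M/M'\to P$. Let $L_j\subset P^{\otimes j}$ be the span of the $j$-fold Lie brackets of elements of $P$. As with the usual Magnus expansion, $\Theta_j(\mu)\in L_j$ for $\mu\in\gamma_j(M)$, and the leading term of a commutator is the bracket of the leading terms. In case (B) it follows that
\begin{equation}\label{E:leading}
\Theta_{m-1}(\fa)\subset L_e\,B_{e-1}.
\end{equation}

\subsection{Cyclic words}

For a $\Z Q$-bimodule $X$, let $X_\natural$ be the quotient of $X$ by the span of the elements $qy-yq$. We call $X$ \emph{free} if it is free as a $\Z[Q\times Q^{\mathrm{op}}]$-module. For example $B_j$ is free when $j\ge1$, since $Q$ acts freely on letters.

\begin{lemma}\label{L:domain}
If $X$ and $Y$ are free bimodules and $y\in X$, $y'\in Y$ are nonzero, then $y\otimes y'$ is nonzero in $(X\otimes_{\Z Q}Y)_\natural$.
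\end{lemma}

\begin{proof}
After projecting to free summands we may assume $X=Y=\Z Q\otimes\Z Q$. Then $(X\otimes_{\Z Q}Y)_\natural\cong\Z Q\otimes\Z Q$, and the class of $(g_1\otimes g_2)\otimes(h_1\otimes h_2)$ is $g_2h_1\otimes h_2g_1$. This is the product of $(g_2,g_1)$ and $(h_1,h_2)$ in $Q\times Q^{\mathrm{op}}$. That group is left-orderable, so its integral group ring has no zero divisors.
\end{proof}

Let $\cC=(B_m)_\natural$. It has a $\Z$-basis consisting of the $Q$-conjugacy classes of words. There is an automorphism $\theta$ of $\cC$ given by $\theta(ry)=yr$ for $r\in B_1$ and $y\in B_{m-1}$. Explicitly,
\[
\theta(p_1\cdots p_mq)=p_2\cdots p_m\,(q\cdot p_1)\,q.
\]
For $y\in B_j$ and $y'\in B_{m-j}$ we have $\theta^j(yy')=y'y$.

We now define an additive map $f$ on $B_m$. In case (A), $f$ is the projection $B_m\to\cC$. In case (B), symmetrization $B_e\to S:=\Sym^e(P)\otimes\Z Q$ is a map of bimodules and induces
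\[
\Sigma\colon\cC=(B_e\otimes_{\Z Q}B_e)_\natural\longrightarrow\cD:=(S\otimes_{\Z Q}S)_\natural.
\]
The group $\cD$ has a basis consisting of the $Q$-orbits of triples $(U,U',q)$, where $U$ and $U'$ are multisets of $e$ letters and $q\in Q$. In this basis
\[
\Sigma(p_1\cdots p_{2e}q)=(\{p_1,\dots,p_e\},\{p_{e+1},\dots,p_{2e}\},q).
\]
We let $f$ be the projection $B_m\to\cC$ followed by $\Sigma\circ(\theta+\theta^2+\dots+\theta^e)$.

\begin{proposition}\label{P:descends}
The map $f\circ\Theta_m$ vanishes on $[R,\fa]$, and so is defined on $\cT$.
\end{proposition}

\begin{proof}
Let $r\in R$ and $y\in\fa$, and write $r_j=\Theta_j(r)$ and $y_j=\Theta_j(y)$. Since $\fa\subset\fm^{m-1}$,
\[
\Theta_m(ry-yr)=(r_0y_m-y_mr_0)+(r_1y_{m-1}-y_{m-1}r_1).
\]
The first bracket is zero in $\cC$. In case (A) we have $y_{m-1}=0$, and we are done.

In case (B), by \eqref{E:leading} we may assume $y_{m-1}=\lambda y'$ with $\lambda\in L_e$ and $y'\in B_{e-1}$. The second bracket equals $(1-\theta)(r_1\lambda y')$ in $\cC$. Its image under $f$ is
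\[
\Sigma(\theta-\theta^{e+1})(r_1\lambda y')=\Sigma\big(\lambda(y'r_1)\big)-\Sigma\big((y'r_1)\lambda\big).
\]
Both terms vanish, because $\lambda$ maps to zero in $\Sym^e(P)$.
\end{proof}

Although $f\circ\Theta_m$ kills $[R,\fa]$, it does not kill all commutators. Write $z=x_3$, and use the same symbol for its images in $Q$ and $H$.

\begin{proposition}\label{P:nonzero}
Let $\xi\in B_s$ and $\eta\in B_t$ be nonzero and homogeneous of $H$-degree $0$. In case (B), assume also that $\xi,\eta\in P^{\otimes e}$ and that both have nonzero image under the map
\[
P^{\otimes e}\to P\otimes\Sym^{e-1}(P)
\]
that symmetrizes the last $e-1$ factors. Put $a=z^k\xi$ and $b=z^{2k}\eta$. Then $f(ab-ba)\ne0$ for all large $k$.
\end{proposition}

\begin{proof}
Define the \emph{height} of a letter $q\cdot e_i$ to be the exponent sum of $x_3$ in $q$. Differences of heights are unchanged by the action of $Q$. Choose $r$ so that all letters occurring in $\xi$ and $\eta$ have height in $[-r,r]$, and let $k>4r$. We say that a letter is \emph{near} an integer $j$ if its height is within $r$ of $j$.

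In every word occurring in $ab$, the first $s$ letters are near $k$ and the last $t$ are near $3k$. In every word occurring in $ba$, the first $t$ letters are near $2k$ and the last $s$ are near $3k$.

\emph{Case (A).} Each word of $ab$ contains two letters whose heights differ by at least $2k-2r$. In a word of $ba$ all heights differ by at most $k+2r$, which is smaller. So $ab$ and $ba$ have disjoint supports in $\cC$. By Lemma~\ref{L:domain}, $ab$ is nonzero in $\cC$. Hence so is $ab-ba$.

\emph{Case (B).} Since $ba=\theta^e(ab)$ in $\cC$,
\begin{equation}\label{E:sum}
f(ab-ba)=\sum_{j=1}^{e}\Sigma\theta^j(ab)-\sum_{j=e+1}^{2e}\Sigma\theta^j(ab).
\end{equation}
Let $p_1\cdots p_{2e}q$ be a word of $ab$, so that $q=z^{3k}$. Extend the sequence of letters by $p_{i+2e}=q\cdot p_i$. Its first three blocks of $e$ letters are near $k$, $3k$ and $4k$ respectively. The map $\Sigma\theta^j$ sends the word to $(U_j,U_{j+e},q)$, where $U_j=\{p_{j+1},\dots,p_{j+e}\}$.

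Call a triple $(U,U',q)$ \emph{marked} if one letter of $U$ is higher than each of the other $e-1$ by at least $2k-2r$. This depends only on the orbit of the triple. For $j=1$ the triple is marked, the high letter being $p_{e+1}$. For $2\le j\le e-1$ it is not marked, since the two highest letters of $U_j$ are both near $3k$. For $e\le j\le2e$ it is not marked, since all letters of $U_j$ are near $3k$ or $4k$. So the part of \eqref{E:sum} supported on marked triples is exactly $\Sigma\theta(ab)$, and it suffices to show that this is nonzero.

Let $Y=P\otimes\Sym^{e-1}(P)\otimes\Z Q$, which is a free bimodule. Define an additive map $\cD\to(Y\otimes_{\Z Q}Y)_\natural$ as follows. If $U$ and $U'$ have unique highest letters $p$ and $p'$, send $(U,U',q)$ to the class of
\[
\big((q^{-1}\cdot p')\otimes(U\setminus\{p\})\otimes1\big)\otimes\big(p\otimes(U'\setminus\{p'\})\otimes q\big).
\]
Send all other triples to zero. This is well defined on $Q$-orbits. For the triple $(U_1,U_{e+1},q)$ above, the highest letters are $p_{e+1}$ and $q\cdot p_1$. So $\Sigma\theta(ab)$ is sent to the class of $a_Y\otimes b_Y$, where $a_Y$ and $b_Y$ are the images of $a$ and $b$ under the natural map $B_e\to Y$. These images are nonzero by hypothesis, and Lemma~\ref{L:domain} completes the proof.
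\end{proof}

\section{Main Results}\label{S:main}

We first construct an infinite family of relations among four tame automorphisms, then compute their traces, and finally compare the answer with Proposition~\ref{P:bounded}.

\subsection{Constructing relations}

Fix a translation-invariant total order on $H$.

\begin{lemma}\label{L:words}
There are $v\in\langle x_2,x_3,x_4\rangle$ and $v'\in\langle x_1,x_3,x_4\rangle$ with the following properties.
\begin{enumerate}
\item In case (A), $v\in\gamma_{s+1}(M)$ and $v'\in\gamma_{t+1}(M)$. In case (B), $v=x_2ux_2^{-1}$ and $v'=x_1ux_1^{-1}$ for some $u\in N\cap\langle x_3,x_4\rangle$.
\item We have $\bd_2v\in\fm^s$ and $\bd_1v'\in\fm^t$.
\item The elements $\Theta_s(\bd_2v)$ and $\Theta_t(\bd_1v')$ have no components of positive $H$-degree. Their components $\xi$ and $\eta$ of $H$-degree $0$ satisfy the hypotheses of Proposition~\ref{P:nonzero}.
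\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0=M\cap\langle x_3,x_4\rangle$. Some injective endomorphism of $F$ has image in $\langle x_3,x_4\rangle$, and $M$ is fully invariant, so $M_0\ne1$. As a nontrivial normal subgroup of $\langle x_3,x_4\rangle$, the group $M_0$ is free of rank at least $2$. The retraction $F\to\langle x_3,x_4\rangle$ restricts to a retraction $M\to M_0$, so $M_0/M_0'$ embeds in $M/M'$. Hence there are $\mu_1,\mu_2\in M_0$ for which $\ell_1=\ell(\mu_1)$ and $\ell_2=\ell(\mu_2)$ are linearly independent over $\Z$.

\emph{Case (A).} By symmetry there is $v_0\in M\cap\langle x_2,x_3\rangle$ with $\ell(v_0)\ne0$. By \eqref{E:fox},
\[
\overline{\bd_2v_0}\,(\bar x_2-1)+\overline{\bd_3v_0}\,(\bar x_3-1)=0
\]
in $\Z Q$. This ring has no zero divisors and the two derivatives are not both zero, so $\overline{\bd_2v_0}\ne0$. Put $v_{j+1}=[\mu_1,v_j]$, so that $v_j\in\gamma_{j+1}(M)$. Since $\bd_2\mu_1=0$, we have $\bd_2v_{j+1}=(\mu_1-v_{j+1})\,\bd_2v_j$. As $v_{j+1}\in M'$, induction gives $\bd_2v_s\in\fm^s$ and
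\[
\Theta_s(\bd_2v_s)=\ell_1^{\otimes s}\otimes\overline{\bd_2v_0}\ne0.
\]
The largest $H$-degree occurring in this element is the class of some $g\in\langle x_2,x_3,x_4\rangle$. Put $v=g^{-1}v_sg$. Then
\[
\bd_2v=g^{-1}\bd_2v_s+g^{-1}(v_s-1)\,\bd_2g\equiv g^{-1}\bd_2v_s\pmod{\fm^{s+1}},
\]
so the largest $H$-degree occurring in $\Theta_s(\bd_2v)$ is $0$. The element $v'$ is built in the same way, with $x_1$ and $t$ in place of $x_2$ and $s$.

\emph{Case (B).} Let $u=[\mu_1,[\mu_1,\dots,[\mu_1,\mu_2]\dots]]$, with $e-1$ entries $\mu_1$. Then $\Theta_e(u)=(\operatorname{ad}\ell_1)^{e-1}(\ell_2)$. Its image in $P\otimes\Sym^{e-1}(P)$ is
\[
(-1)^{e-1}\big(\ell_2\otimes\ell_1^{\,e-1}-\ell_1\otimes\ell_1^{\,e-2}\ell_2\big)\ne0.
\]
We have $\bd_2v=1-v$ and $\bd_1v'=1-v'$. These lie in $\fm^e$ and are homogeneous of $H$-degree $0$. Their leading terms are $\xi=-\bar x_2\cdot\Theta_e(u)$ and $\eta=-\bar x_1\cdot\Theta_e(u)$, which have the required property.
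\end{proof}

Define four automorphisms of $F$, each fixing the generators not mentioned:
\begin{equation}\label{E:four}
\begin{aligned}
\varphi_0&\colon x_1\mapsto vx_1, &\qquad \rho&\colon x_1\mapsto zx_1,\\
\psi_0&\colon x_2\mapsto v'x_2, &\qquad \sigma&\colon x_2\mapsto zx_2.
\end{aligned}
\end{equation}
For $k\ge1$ put
\[
\varphi=\rho^{-k}\varphi_0\rho^k,\qquad \psi=\sigma^{-2k}\psi_0\sigma^{2k},\qquad \chi_k=(\psi\varphi)^{-1}\varphi\psi.
\]
Then $\varphi(x_1)=wx_1$ and $\psi(x_2)=w'x_2$, where
\[
w=z^kvz^{-k},\qquad w'=z^{2k}v'z^{-2k},
\]
and $\varphi$ and $\psi$ fix the remaining generators.

\begin{lemma}\label{L:relation}
We have $\psi(w)\equiv w$ and $\varphi(w')\equiv w'$ modulo $V$. Consequently $\chi_k$ induces the identity on $F/V$.
\end{lemma}

\begin{proof}
In case (A), $\psi$ is trivial modulo $\gamma_{t+1}(M)$ and $w\in\gamma_{s+1}(M)$. Lemma~\ref{L:basic}(2) gives $\psi(w)\equiv w$ modulo $\gamma_{s+t+1}(M)=V$. In case (B), $\psi$ fixes $u$ and $z$, so $\psi(w)$ is the conjugate of $w\in N$ by $z^kw'z^{-k}\in N$. The argument for $\varphi(w')$ is symmetric.

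Finally, $\varphi\psi$ sends $(x_1,x_2)$ to $(wx_1,\varphi(w')x_2)$, while $\psi\varphi$ sends it to $(\psi(w)x_1,w'x_2)$. Both fix the other generators.
\end{proof}

\subsection{Trace computations}

By Lemma~\ref{L:relation}, $\chi_k$ defines an element of $\cK$.

\begin{proposition}\label{P:computation}
For all large $k$, the component of $\tau(\chi_k)$ in $H$-degree $3kz$ is nonzero.
\end{proposition}

\begin{proof}
By \eqref{E:chain} we have $(\psi\varphi)(J(\chi_k))=J(\varphi\psi)J(\psi\varphi)^{-1}$, so
\[
(\psi\varphi)(\tau(\chi_k))=\tr\big(J(\varphi\psi)J(\psi\varphi)^{-1}-1\big).
\]
Since $\psi\varphi$ preserves each $\cT_h$, it is enough to study the right side.

All the automorphisms involved fix $x_3,\dots,x_n$. Their Jacobians are therefore block upper triangular with lower right block the identity, and only the upper left $2\times2$ blocks $X(\cdot)$ contribute to the trace. Put
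\[
a=\bd_2w=z^k\bd_2v\in\fm^s,\qquad b=\bd_1w'=z^{2k}\bd_1v'\in\fm^t.
\]
Then
\[
X(\varphi)=\begin{pmatrix}w&a\\0&1\end{pmatrix},\qquad X(\psi)=\begin{pmatrix}1&0\\b&w'\end{pmatrix},
\]
and \eqref{E:chain} gives
\[
\Delta:=X(\varphi\psi)-X(\psi\varphi)=
\begin{pmatrix}
w-\psi(w)-\psi(a)b & a-\psi(a)w'\\
\varphi(b)w-b & \varphi(b)a+\varphi(w')-w'
\end{pmatrix}.
\]

We claim that all entries of $\Delta$ lie in $\fm^m$. By Lemmas~\ref{L:relation} and~\ref{L:ideal}, $w-\psi(w)$ and $\varphi(w')-w'$ lie in $\fm^m$. So do $\psi(a)-a$ and $\varphi(b)-b$. In case (A) this is Lemma~\ref{L:basic}(2), and in case (B) it follows from $a=(1-w)z^k$ and $b=(1-w')z^{2k}$. Since also $w-1\in\fm^s$ and $w'-1\in\fm^t$, the claim follows.

Now $X(\psi\varphi)\equiv1$ modulo $\fm$, and $\fm^{m+1}=0$ in $R$. Hence
\begin{align*}
\tr\big(J(\varphi\psi)J(\psi\varphi)^{-1}-1\big)&=\tr\big(\Delta X(\psi\varphi)^{-1}\big)=\tr\Delta\\
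&=(w-\psi(w))+(\varphi(w')-w')+(ba-ab).
\end{align*}
The first two brackets have $H$-degree $0$. So the component in $H$-degree $3kz$ is represented by the corresponding component $y$ of $ba-ab$. By Lemma~\ref{L:words}(3), only the top components of $\Theta_s(a)$ and $\Theta_t(b)$ contribute to $\Theta_m(y)$, and
\[
\Theta_m(y)=(z^{2k}\eta)(z^k\xi)-(z^k\xi)(z^{2k}\eta).
\]
By Proposition~\ref{P:nonzero}, $f(\Theta_m(y))\ne0$ for large $k$. By Proposition~\ref{P:descends}, $y$ is then nonzero in $\cT$.
\end{proof}

\subsection{Failure of finite presentability}

\begin{theorem}\label{T:main}
Let $n\ge4$, and let $M$ be a fully invariant subgroup of $F$ with $1\ne M\le F'$ and $F/M$ left-orderable. Let $V=\gamma_c(M)$ with $c\ge3$, or $V=[\gamma_e(M),\gamma_e(M)]$ with $e\ge2$. Then there are four tame automorphisms of $F/V$ such that no subgroup of $\Aut(F/V)$ containing them is of type $\FP_2$.
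\end{theorem}

\begin{proof}
Take the automorphisms induced by \eqref{E:four}, and suppose that a subgroup $G$ of type $\FP_2$ contains them. Then $G$ is finitely generated, so we may apply Proposition~\ref{P:bounded} to a list of endomorphisms that includes $\varphi_0$, $\psi_0$, $\rho$ and $\sigma$. By Lemma~\ref{L:relation}, the word defining $\chi_k$ lies in $\Lambda$ for every $k$. So there is a $D$ with $\tau(\chi_k)\in\cT_{\le D}$ for all $k$. But $3kz\in H$ has divisibility $3k$, which contradicts Proposition~\ref{P:computation}.
\end{proof}

\begin{corollary}\label{C:poly}
Let $F/V$ be the free polynilpotent group of rank $n\ge4$ and type $(c_1,\dots,c_r)$. Suppose that $r\ge3$, or that $r=2$ and $c_2\ge3$. Then no subgroup of $\Aut(F/V)$ containing $T(F/V)$ is of type $\FP_2$. The kernel of $\Aut(F)\to\Aut(F/V)$ is not the normal closure of a finite set.
\end{corollary}

\begin{proof}
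Let $V_i=\gamma_{c_i}(\cdots\gamma_{c_1}(F)\cdots)$ for $1\le i\le r$. Each $V_i$ is nontrivial, fully invariant and contained in $F'$. The lower central quotients of a free group are free abelian, so $F/V_i$ has a finite normal series with free abelian quotients, and is therefore left-orderable. If $c_r\ge3$, apply Theorem~\ref{T:main} with $M=V_{r-1}$ and $c=c_r$. If $c_r=2$, then $r\ge3$, and we apply it with $M=V_{r-2}$ and $e=c_{r-1}$. The last statement follows because $\Aut(F)$ is finitely presented and $T(F/V)$ is not.
\end{proof}

The type $(2,\dots,2)$ gives the result announced in the introduction.

\begin{corollary}\label{C:solvable}
Let $n\ge4$ and $d\ge3$. No subgroup of $\Aut(F/F^{(d)})$ containing $T(F/F^{(d)})$ is of type $\FP_2$. In particular $T(F/F^{(d)})$ is not finitely presented, and the kernel of $\Aut(F)\to\Aut(F/F^{(d)})$ is not the normal closure of a finite set. \qed
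\end{corollary}

\begin{remark}
The types excluded from Corollary~\ref{C:poly} are $(c_1)$ and $(c_1,2)$. For type $(c_1)$ the tame group is finitely presented. For type $(c_1,2)$, which includes the free metabelian groups, our argument does not apply: case (B) would require $M=F$, and then the ideal $\fm$ is not graded by $H$.
\end{remark}

\end{document}
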